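\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sH}{\mathcal H}
\newcommand{\sX}{\mathcal X}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Hdg}{\operatorname{Hdg}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dbar}{\bar\partial}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Stability of coisotropic fibrations]{An elementary proof of the stability of coisotropic fibrations}
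\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lehn and Pacienza on the stability of fibers of coisotropic fibrations on holomorphic symplectic manifolds, Voisin's theorem on Lagrangian submanifolds included. The obstruction to deforming a fiber is read off from one Taylor coefficient of the symplectic form. Neither $T^1$-lifting nor Hodge theory over Artinian rings is needed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a holomorphic symplectic manifold of dimension $2n$: it is compact, K\"ahler and simply connected, and its holomorphic $2$-forms are the multiples of one non-degenerate form $\sigma$. A compact connected complex submanifold $j\colon F\hookrightarrow X$ determines two subspaces of the Kuranishi space $\Def(X)$. One is the locus $\Def(F,X)$ over which $F$ deforms with $X$. The other is the locus $\Hdg_F$ over which $[F]$ remains a Hodge class. When they agree, $F$ is called \emph{stable}.

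Voisin \cite{Voi92} proved that Lagrangian submanifolds are stable. Motivated by the role of coisotropic subvarieties in her conjectures on $0$-cycles \cite{Voi15}, Lehn and Pacienza extended this as follows. The terminology is recalled in Section~\ref{sec:coiso}.

\begin{thm}[{\cite[Theorem 1.1]{LP}}]\label{thm:main}
Let $F\subset X$ be an isotropic submanifold of dimension $k$, $1\le k\le n$, which is a general fiber of a smoothly algebraically coisotropic subvariety. Assume that $(n-k)h^1(\sO_F)=0$. Then:
\begin{enumerate}
\item[(i)] $\Def(F,X)=\Hdg_F$, and this space is smooth of codimension $\rk\bigl(j^*\colon H^2(X,\C)\to H^2(F,\C)\bigr)$ in $\Def(X)$. If $\NS(F)$ has rank $1$, it is a hyperplane section in period coordinates.
\item[(ii)] For every $t\in\Def(F,X)$, the manifold $X_t$ contains an algebraically coisotropic subvariety $P_t$ of codimension $k$ covered by deformations of $F$.
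\end{enumerate}
\end{thm}

The aim of this note is a simpler proof. For part (i) the fibration serves only to make one cohomology group vanish, and we prove the following statement. Here $N$ is the normal bundle of $F$, and $\perp$ is taken with respect to $\sigma$.

\begin{thm}\label{thm:general}
Let $F\subset X$ be an isotropic submanifold of positive dimension with $H^1(F,T_F^\perp/T_F)=0$. Then Theorem~\ref{thm:main}\,\textup{(i)} holds for $F$. Moreover, the germ at $F$ of the relative Douady space is isomorphic over $\Def(X)$ to $\Hdg_F\times(H^0(F,N),0)$.
\end{thm}

The proof in \cite{LP} follows Ran's approach to Voisin's theorem \cite[Theorem 2.2]{Ran}, as developed in \cite{Le}. It applies the $T^1$-lifting principle, and so has to show that several cohomology modules over Artinian rings are free. This rests on Deligne's degeneration theorem over non-reduced bases and on Lehn's constant rank theorems for restriction maps over such bases. The Hodge locus is then treated by adapting two propositions of Voisin.

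Another route to the vanishing of the obstructions is the principle that ambient cohomology annihilates them, which goes back to Kodaira, Spencer and Bloch. The result closest to ours is due to Clemens \cite[Theorem 12.1]{Cl}; see also \cite[\S9]{Ma} for a fixed ambient manifold. Clemens compares an infinitesimal deformation with a $C^\infty$ one by means of formal Kuranishi theory, transversely holomorphic trivializations and a formula for the Gauss--Manin connection. Applied to a $2$-form, his theorem gives the vanishing behind Proposition~\ref{prop:key}\,(b). We borrow the idea of such a comparison, but use none of this theory. The locus $S$ of Section~\ref{sec:hodge}, and the use of the Hodge index theorem to compare it with $\Hdg_F$, are Voisin's (see the account in \cite[\S2]{Le}).

Here is the argument in outline. Suppose that $F$ has been deformed modulo $s^m$ along an arc $(X_s,\sigma_s)$. The flow of a vector field gives $C^\infty$ maps $f_s\colon F\to X_s$ that follow this deformation. A local computation shows that
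\[
f_s^*\sigma_s=s^m\tau+O(s^{m+1}),
\]
where $\tau^{0,2}=0$ and $\tau^{1,1}$ is the contraction of $\sigma$ with the obstruction to the next step. If the class of $\sigma_s$ restricts to zero on $F$, then $\tau$ is exact, and classical Hodge theory on $F$ kills the obstruction. Only the leading coefficient is used, which is why no Hodge theory over a thickened base appears. Part (ii) then comes down to the fact that the deformations of $F$ have no holomorphic $1$-forms when $k<n$.

\section{Isotropic and coisotropic subvarieties}\label{sec:coiso}

Submanifolds are compact and connected, and subvarieties are irreducible. A submanifold $F\subset X$ of dimension $k$ is \emph{isotropic} if $\sigma|_F=0$. In that case $\lambda(v)=\sigma(v,\cdot)|_F$ defines an exact sequence
\begin{equation}\label{eq:normal}
0\longrightarrow E\longrightarrow N\overset{\lambda}{\longrightarrow}\Omega_F\longrightarrow0,
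\qquad E:=T_F^\perp/T_F,
\end{equation}
in which $E$ has rank $2n-2k$.

\begin{definition}
A subvariety $P\subset X$ is \emph{coisotropic} if $T_P^\perp\subset T_P$ on its regular part. It is \emph{algebraically coisotropic} if, in addition, some meromorphic map $\phi\colon P\dashrightarrow B$ satisfies $T_{P/B}=T_P^\perp$ on a dense open set. It is \emph{smoothly algebraically coisotropic} if $\phi$ can be chosen holomorphic and proper on a dense Zariski open set, with smooth general fiber.
\end{definition}

\begin{lemma}\label{lem:trivial}
Under the hypotheses of Theorem~\ref{thm:main}, the bundle $E$ is trivial and $H^1(F,E)=0$.
\end{lemma}

\begin{proof}
Write $F=\phi^{-1}(b)$ with $b$ general. Then $B$ is smooth at $b$, and $\phi$ is flat along the smooth fiber $F$. So $P$ is smooth and $\phi$ is a submersion near $F$. By continuity $T_F=T_P^\perp|_F$. Hence $E=T_P|_F/T_F\cong T_{B,b}\otimes\sO_F$, and $h^1(E)=2(n-k)h^1(\sO_F)=0$.
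\end{proof}

\section{The Hodge locus}\label{sec:hodge}

We use the following standard facts, see \cite{Huy} and \cite[Chapters 6, 9, 10]{VoiBook}. The germ $\Def(X)$ is smooth with tangent space $H^1(X,T_X)$, and the fibers $X_t$ of the Kuranishi family $\sX\to\Def(X)$ are holomorphic symplectic manifolds. We represent $\Def(X)$ by a ball, which we shrink when needed, and thus identify $H^*(X_t,\C)$ with $H^*(X,\C)$. The Hodge filtration $\Fil^\bullet$ varies holomorphically, and $\sigma$ extends to a relative holomorphic symplectic form $(\sigma_t)$. The derivative of $[\sigma_t]$ at $0$ in the direction $v$ lies in $\Fil^1$. Up to sign, its $(1,1)$-part is the image of $v$ under the isomorphism $H^1(T_X)\cong H^1(\Omega_X)$ given by $\sigma$.

From now on $F$ is isotropic of dimension $k\ge1$. The Hodge locus $\Hdg_F$ is the complex subspace defined by the condition $[F]\in\Fil^{2n-k}$. By Poincar\'e duality, its ideal is generated by the functions $\int_Fj^*\beta$, where $\beta$ runs through the holomorphic sections of $\Fil^{k+1}H^{2k}$.

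Put $L=j^*H^2(X,\C)$. Since $j^*$ kills $\sigma$ and $\bar\sigma$, we have
\begin{equation}\label{eq:L}
L=j^*H^{1,1}(X)\subset H^{1,1}(F).
\end{equation}
Define
\[
p\colon\Def(X)\to L,\quad p(t)=j^*[\sigma_t],\qquad\text{and}\qquad S=p^{-1}(0).
\]

\begin{prop}\label{prop:hodge}
The space $S$ is smooth of codimension $\dim L$, and it contains $\Hdg_F$ as a complex subspace.
\end{prop}

\begin{proof}
Up to sign, $dp_0$ is the map $H^1(T_X)\cong H^{1,1}(X)\to L$. It is onto by \eqref{eq:L}, which gives the first assertion.

The bundle map $j^*\colon\Fil^1H^2\to L\otimes\sO$ is also onto at $0$, hence near $0$. So any $a_2,\dots,a_k\in L$ lift to holomorphic sections $\tilde a_i$ of $\Fil^1H^2$. The product $[\sigma_t]\tilde a_2\cdots\tilde a_k$ lies in $\Fil^{k+1}$, so the function $\int_Fp(t)\,a_2\cdots a_k$ belongs to the ideal of $\Hdg_F$.

It remains to see that the linear forms $a\mapsto\int_Fa\,a_2\cdots a_k$ span $L^*$. This is clear for $k=1$. Let $k\ge2$, suppose that they all kill $a\in L$, and let $\omega\in L$ be the restriction of a K\"ahler class. Then $\int_Fa\,\omega^{k-1}=0$, so $a$ is a primitive $(1,1)$-class. Also $\int_Fa\,\bar a\,\omega^{k-2}=0$, because $\bar a\in L$. The Hodge index theorem gives $a=0$.
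\end{proof}

\section{Deformations}\label{sec:defo}

The relative Douady space of $\sX\to\Def(X)$ represents flat proper families of subspaces of the fibers \cite{Po}. Its fiber over $t$ is the Douady space of $X_t$, whose tangent space at a submanifold is the space of sections of the normal bundle. We write $\sH$ for its germ at $F$. By definition, $\Def(F,X)$ is the smallest subspace of $\Def(X)$ through which $\sH$ factors.

\subsection*{The leading term}
Let $\gamma\colon(\Delta,0)\to(\Def(X),0)$ be a holomorphic arc with coordinate $s$. Let $\sX_\gamma\to\Delta$ be the induced family, with fibers $(X_s,\sigma_s)$. For $m\ge1$, a \emph{deformation of $F$ modulo $s^m$} is a subspace $F_m\subset\sX_\gamma$ which is flat over $\Spec\C[s]/(s^m)$ and has central fiber $F$.

\begin{prop}\label{prop:key}
Let $F_m$ be a deformation of $F$ modulo $s^m$.
\begin{enumerate}
\item[(a)] We have $p(\gamma(s))=O(s^m)$.
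\item[(b)] If $p(\gamma(s))=O(s^{m+1})$ and $H^1(F,E)=0$, then $F_m$ extends to a deformation modulo $s^{m+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
By flatness, local equations of $F$ lift to equations of $F_m$. So $F$ is covered by finitely many polydiscs $U_i\subset\sX_\gamma$ with coordinates $(z_i,w_i,s)\in\C^k\times\C^{2n-k}\times\C$ in which $F_m$ has the ideal $(w_i,s^m)$. Locally on overlaps,
\begin{equation}\label{eq:glue}
w_i=A_{ih}w_h+s^mb_{ih}
\end{equation}
with $A_{ih}$ and $b_{ih}$ holomorphic. The $A_{ih}|_F$ are the transition matrices of $N$, so we regard $\C^{2n-k}$-valued functions on $F\cap U_i$ as sections of $N$.

\smallskip
\emph{Step 1: following $F_m$ by $C^\infty$ maps.}
Patch the coordinate vector fields $\partial/\partial(\operatorname{Re}s)$ of the charts by a partition of unity. This gives a real vector field $\xi$ near $F$ with $\xi(s)=1$. For small real $s$, its flow defines $C^\infty$ maps $f_s\colon F\to X_s$ with $f_0=j$.

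By \eqref{eq:glue} and the same relation with $i$ and $h$ exchanged, we have $\xi(w_i)=O(|w_i|+|s|^{m-1})$. For $x\in F\cap U_i$, the function $y(s)=w_i(f_s(x))$ thus satisfies $y(0)=0$ and $|y'|\le C(|y|+|s|^{m-1})$. Hence $y=O(s^m)$, and Taylor's formula gives
\begin{equation}\label{eq:v}
w_i\circ f_s=s^mv_i+O(s^{m+1})
\end{equation}
for a $C^\infty$ section $v_i$ of $N$ over $F\cap U_i$. Here and in Step 2, $O(s^r)$ stands for $s^r$ times a term that is $C^\infty$ in $(x,s)$.

Substituting \eqref{eq:v} into \eqref{eq:glue} gives $v_i=A_{ih}v_h+b_{ih}$ on $F$. The sections $v_i$ therefore have holomorphic differences, and the $\dbar v_i$ glue to a $\dbar$-closed $N$-valued $(0,1)$-form $\kappa$ on $F$.

\smallskip
\emph{Step 2: pulling back the symplectic form.}
Since $f_s$ is homotopic to $j$ in $\sX_\gamma$, the closed form $f_s^*\sigma_s$ has class $p(\gamma(s))$. Its Taylor coefficients in $s$ are thus closed forms whose classes are the Taylor coefficients of $p\circ\gamma$. In particular, these classes lie in $L$.

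On $U_i$, dropping the index $i$ where possible, write
\[
\sigma_s=\alpha_i+\sum_adw^a\wedge\theta_a+\sum_aw^a\eta_a .
\]
All the forms here are relative holomorphic forms, and $\alpha_i$ involves only $z$, $dz$ and $s$. Note that $\theta_a|_F=\lambda(\partial/\partial w^a)$. Let $l$ be the largest integer $\le m$ such that $s^l$ divides every $\alpha_i$, and write $\alpha_i=s^l\beta_i$. By \eqref{eq:v},
\begin{equation}\label{eq:expansion}
f_s^*\sigma_s=s^l\beta_i|_F+s^m\sum_a\bigl(dv^a\wedge\theta_a|_F+v^a\eta_a|_F\bigr)+O(s^{l+1}).
\end{equation}
If $l<m$, the coefficient of $s^l$ is a nonzero holomorphic $2$-form on the compact K\"ahler manifold $F$ with class in $L$. This contradicts \eqref{eq:L}. So $l=m$, which proves (a).

Let $\tau$ be the coefficient of $s^m$. The only terms in \eqref{eq:expansion} that are not of type $(2,0)$ come from $\dbar v^a$. Therefore
\[
\tau^{0,2}=0,\qquad\tau^{1,1}=\sum_a\dbar v^a\wedge\theta_a|_F=\lambda(\kappa).
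\]

\smallskip
\emph{Step 3: extending $F_m$.}
Under the hypotheses of (b), the form $\tau$ is exact, hence orthogonal to the harmonic $(1,1)$-forms of $F$. So the $\dbar$-closed form $\tau^{1,1}=\lambda(\kappa)$ is orthogonal to them too, and is $\dbar$-exact. By \eqref{eq:normal}, the map $\lambda\colon H^1(N)\to H^1(\Omega_F)$ is injective. Hence $\kappa=\dbar v$ for a global $C^\infty$ section $v$ of $N$.

The sections $c_i=v_i-v$ are holomorphic and satisfy $c_i=A_{ih}c_h+b_{ih}$ on $F$. Viewing $c_i$ as a function of $z_i$, we get from \eqref{eq:glue} that
\[
w_i-s^mc_i\equiv A_{ih}(w_h-s^mc_h)\pmod{s^mw_h,\ s^{m+1}}.
\]
Since $m\ge1$, it follows that the ideals $(w_i-s^mc_i,\,s^{m+1})$ agree on overlaps. They define the required extension.
\end{proof}

\subsection*{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $W=H^0(F,N)$, the tangent space to the fiber of $\sH\to\Def(X)$. Choose a map $\sH\to(W,0)$ whose differential is the identity on $W$. It embeds $\sH$ in $\Def(X)\times W$, with coordinates $(t,u)$. Every $g$ in the ideal $I$ of $\sH$ satisfies $\partial g/\partial u\,(0,0)=0$. We claim that
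\begin{equation}\label{eq:product}
\sH=S\times W\quad\text{as germs.}
\end{equation}

Take any arc $s\mapsto(\gamma(s),u(s))$ through the origin of $S\times W$. Suppose that $I$ restricts on it to a nonzero ideal $(s^m)$. The arc then defines a deformation of $F$ modulo $s^m$ along $\gamma$. As $p\circ\gamma=0$, Proposition~\ref{prop:key}\,(b) extends it one step. This means that there is $u'\in W$ with
\[
g\bigl(\gamma(s),u(s)+s^mu'\bigr)\equiv0\pmod{s^{m+1}}\qquad\text{for all }g\in I.
\]
Because $\partial g/\partial u\,(0,0)=0$, the term $s^mu'$ does not affect the left side modulo $s^{m+1}$. So $I$ restricts into $(s^{m+1})$, a contradiction. Thus $I$ vanishes on every arc in the manifold $S\times W$, and $S\times W\subset\sH$.

Conversely, a tangent vector to $\sH$ is a deformation of $F$ modulo $s^2$ along some arc $\gamma$. Proposition~\ref{prop:key}\,(a) gives $\gamma'(0)\in\ker dp_0=T_{S,0}$. So the embedding dimension of $\sH$ is at most the dimension of its smooth subspace $S\times W$, and \eqref{eq:product} follows.

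In particular $\Def(F,X)=S$. For $t\in S$ the class $[F]$ is represented by a complex submanifold of $X_t$, so $t\in\Hdg_F$. As $S$ is reduced, Proposition~\ref{prop:hodge} gives $\Hdg_F=S$, and this space is smooth of codimension $\dim L=\rk j^*$.

Finally, $L$ contains a K\"ahler class, and by \eqref{eq:L} it is spanned by rational $(1,1)$-classes. So $0\ne L\subset\NS(F)\otimes\C$ by the Lefschetz $(1,1)$-theorem. If $\NS(F)$ has rank $1$, then $S$ is cut out by one linear equation in $[\sigma_t]$.
\end{proof}

For part (ii) we need Fujiki's theorem that the irreducible components of the Douady space of a compact K\"ahler manifold are compact \cite[Theorem 5.3]{Fu}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Lemma~\ref{lem:trivial} and Theorem~\ref{thm:general}.

For (ii), represent $\sH$ by $S\times W_0$, with $W_0\subset W$ a ball, so small that the corresponding subspaces $F_{t,u}\subset X_t$ are smooth. They are K\"ahler and diffeomorphic to $F$. The holomorphic form $\sigma_t|_{F_{t,u}}$ has class $p(t)=0$, so $F_{t,u}$ is isotropic. If $k=n$, we take $P_t=F_{t,0}$, mapped to a point.

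Let $k<n$. Then $b_1(F)=0$, so $F_{t,u}$ has no holomorphic $1$-forms. By \eqref{eq:normal},
\begin{equation}\label{eq:perp}
\text{every section of }N_{F_{t,u}/X_t}\text{ takes values in }T_{F_{t,u}}^\perp/T_{F_{t,u}}.
\end{equation}
In particular $W=H^0(F,E)$. As $E$ is trivial, $\dim W=2n-2k$ and no nonzero element of $W$ vanishes anywhere on $F$. Hence the evaluation map from the universal family over $\{t\}\times W_0$ to $X_t$ is an immersion along $F$ when $t=0$. Since $F$ is compact, we may shrink $S$ and $W_0$ so that it is an immersion for all $t\in S$.

Fix $t\in S$. Let $B_t$ be the irreducible component of the Douady space of $X_t$ containing the open set $\{t\}\times W_0$. Let $\pi\colon Z\to B_t$ be the universal family, with fibers $F_b$, and let $e\colon Z\to X_t$ be the evaluation map. The smooth points $b\in B_t$ with $F_b$ smooth form a connected, dense Zariski open set $B^\circ$. Then $\pi^{-1}(B^\circ)$ is a connected manifold, and it is dense in $Z$ because flat maps are open. So $Z$ is irreducible of dimension $2n-k$, and it is compact by Fujiki's theorem. Since $e$ is an immersion on a nonempty open set,
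\[
P_t:=e(Z)=\bigcup_{b\in B_t}F_b
\]
is a subvariety of codimension $k$, covered by deformations of $F$.

By isotropy and \eqref{eq:perp}, the form $e^*\sigma_t$ has zero contraction with the tangent vectors to the fibers of $\pi$ over $\{t\}\times W_0$. By analytic continuation, the same holds over $B^\circ$. Let $Z^\circ\subset\pi^{-1}(B^\circ)$ be the dense Zariski open set where $e$ is an immersion with values in the regular part of $P_t$. At $(b,x)\in Z^\circ$ we get $T_{F_b,x}\subset T_{P_t,x}^\perp$. Both spaces have dimension $k$, so
\[
T_{P_t,x}^\perp=T_{F_b,x}\subset T_{P_t,x}.
\]
Thus $P_t$ is coisotropic, and near $x$ the manifold $F_b$ is the leaf of $T_{P_t}^\perp$ through $x$. If also $(b',x)\in Z^\circ$, then $F_b$ and $F_{b'}$ agree near $x$, hence everywhere, and $b=b'$. So $e$ is injective on $Z^\circ$, and $e\colon Z\to P_t$ is bimeromorphic. The map $\pi\circ e^{-1}\colon P_t\dashrightarrow B_t$ satisfies $T_{P_t/B_t}=T_{P_t}^\perp$ on a dense open set. Therefore $P_t$ is algebraically coisotropic.
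\end{proof}

\section{An example and final remarks}

\begin{example}
Theorem~\ref{thm:general} does not require a fibration. Let $\PP^n\subset X$ be a Lagrangian projective space, and let $F=\PP^k$ be a linear subspace with $1\le k<n$. Then $E$ is an extension of $\sO(-1)^{\oplus(n-k)}$ by $\sO(1)^{\oplus(n-k)}$. It is not trivial, so Theorem~\ref{thm:main} does not apply. But $H^1(F,E)=0$, so $F$ is stable.
\end{example}

\begin{remark}
In \cite{LP}, $\Def(F,X)$ is defined as the image of the union of all irreducible components of the relative Douady space through $F$, rather than as the image of the germ. The result is the same. By \eqref{eq:product} there is only one such component, and it is smooth at $F$. The pullback of $p$ vanishes on an open subset of this component, hence on all of it.
\end{remark}

\begin{remark}
The other two descriptions of $\Def(F,X)$ in \cite[Corollary 1.2]{LP} also follow. The condition $j^*[\sigma_t]=0$ is the definition of $S$. It implies $[\sigma_t]\cup[F]=0$ by the projection formula. The converse holds because the linear forms in the proof of Proposition~\ref{prop:hodge} span $L^*$.
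\end{remark}

\end{document}
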